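# The LIL for random multiplicative functions at shifted primes and polynomial values

Claude

*Autonomous unpublished manuscript*

We prove Strassen's law of the iterated logarithm for a random multiplicative function $f$ sampled along a sequence with few multiplicative relations. The admissible number of relations is determined by an integral test, which is best possible. As applications we find the exact almost sure limit superior of $\sum_{p\le x}f(p+h)$ in the Steinhaus model, and that of the random Chowla sums $\sum_{n\le N}f(Q(n))$.

## 1. Introduction

Let $\{f(p),\ p\text{ prime}\}$ be i.i.d. random variables. In the *Steinhaus* model they are uniform on the unit circle, and $f$ is completely multiplicative. In the *Rademacher* model they are uniform on $\{-1,1\}$, and $f$ is multiplicative and supported on the squarefree integers. Let $a_1,a_2,\ldots$ be distinct integers in the support of $f$, and set $S_N=\sum_{n\le N}f(a_n)$. If the $a_n$ are primes, the classical *law of the iterated logarithm* (LIL) gives

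$$\limsup_{N\to\infty}\frac{|S_N|}{\sqrt{2N\log\log N}}=\sigma\qquad\text{a.s.},\tag{1.1}$$

where, throughout, $\sigma^2=E(\operatorname{Re}f(2))^2$ equals $1/2$ in the Steinhaus model and $1$ in the Rademacher model. The functional version is due to Strassen [17].

At the other extreme, when the sum extends over all integers, (1.1) fails. The largest fluctuations then have size $\sqrt N(\log\log N)^{1/4+o(1)}$, by work of Harper [12], Durkan and Pearce-Crump [6] and Verreault [18]. Buraczewski and Iksanov [2, 3] obtained LILs for self-normalized sums and for sums over integers with a large prime factor.

Two natural intermediate cases are polynomial values and shifted primes, which correspond to the conjectures on $\sum\mu(Q(n))$ and $\sum\mu(p+h)$. For $a_n=Q(n)$, central limit theorems and, for some $Q$, almost sure lower bounds of order $\sqrt{N\log\log N}$ were proved by Klurman, Shkredov and Xu [14] and by Chinis and Shala [4]. Shala [15] showed that the limit superior in (1.1) is positive and finite, without identifying it. For shifted primes, the central limit theorem is due to Soundararajan and Xu [16], and the almost sure upper bound is posed as an open problem in [15].

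We prove (1.1) in both cases, for shifted primes in the Steinhaus model only. The obstacle for shifted primes is that the sieve bound for the number of multiplicative relations saves only one logarithm. Chebyshev's inequality then controls the conditional variance of $S_{2^k}$ outside an event of probability $O(1/k)$, which is not summable.

Our remedy is modelled on the work of Gut, Jonsson and Stadtmüller [8] on delayed sums of i.i.d. variables. They cut each sum into three parts, of which only the first has to obey exponential bounds. The delicate central part is treated with the Kahane–Hoffmann-Jørgensen inequality, which inserts a negative power of the logarithmic norming factor into the Borel–Cantelli series. Here we cut a martingale in time, rather than its increments in size. We gain a factor $(\log k)^{-2}$, and this turns out to give the exact condition.

Section 2 contains the main result and two corollaries. The theorem is proved in Section 3 and the corollaries in Section 4. Section 5 gives further examples.

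## 2. Setup and main result

Write $P^+(a)$ for the largest prime factor of $a$. A sequence of distinct integers $a_n\ge2$, squarefree in the Rademacher model, is called *admissible* if $a_n\ll n^D$ for some $D$, and

$$\lim_{\eta\to0}\limsup_{N\to\infty}\frac1N\#\{n\le N:P^+(a_n)\le N^\eta\}=0,\tag{2.1}$$

$$\max_p\#\{n\le N:P^+(a_n)=p\}\ll N/(\log N)^4.\tag{2.2}$$

For an interval $I$ of integers, let $\mathcal E(I)$ be the number of $(i,j,k,l)\in I^4$ such that

- $a_ia_l=a_ja_k$ and $\{i,l\}\ne\{j,k\}$, in the Steinhaus model;
- $a_ia_ja_ka_l$ is a square and the four indices are distinct, in the Rademacher model.

Our moment assumption is that, for a non-increasing function $\delta>0$,

$$\mathcal E(I)\ll\delta(N)N^{1/2}|I|^{3/2}\qquad\text{for all }N\text{ and all intervals }I\subset[1,N].\tag{2.3}$$

Let $\mathbb K=\mathbb C$ in the Steinhaus model and $\mathbb K=\mathbb R$ in the Rademacher model. Interpolate $S_N$ linearly, and put

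$$Y_N(t)=\frac{S_{Nt}}{\sigma\sqrt{2N\log\log N}},\qquad 0\le t\le1.$$

Strassen's set $\mathcal K$ consists of the absolutely continuous $y:[0,1]\to\mathbb K$ with $y(0)=0$ and $\|y'\|_2\le1$.

**Theorem 2.1.** *Suppose that $\{a_n\}$ is admissible and satisfies (2.3). If*

$$\sum_{N\ge16}\frac{\delta(N)}{N(\log\log N)^2}<\infty,\tag{2.4}$$

*then, almost surely, $\{Y_N\}$ is relatively compact in the uniform norm, with cluster set $\mathcal K$. In particular, (1.1) holds.*

*Conversely, if $\delta$ is non-increasing and slowly varying and the series in (2.4) diverges, then, in either model, there is an admissible sequence satisfying (2.3) for which the limit superior in (1.1) is almost surely infinite.*

*Remark 2.1.* Condition (2.3) is a quantitative form of the hypothesis in the central limit theorem of [16]. The function $\delta(N)=(\log\log N)^b/\log N$ passes the test (2.4) if and only if $b<1$.

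In the corollaries, $Q\in\mathbb Z[t]$ has positive leading coefficient, and the finitely many terms with $Q\le0$ are omitted. The functional law holds in each case, but we state only the limit superior.

**Corollary 2.1.** *In the Steinhaus model, for every non-constant $Q$, and in particular for $Q(t)=t+h$,*

$$\limsup_{x\to\infty}\frac{|\sum_{p\le x}f(Q(p))|}{\sqrt{\pi(x)\log\log x}}=1\qquad a.s.$$

**Corollary 2.2.** (i) *In the Steinhaus model, if $Q$ has at least two distinct complex roots, then*

$$\limsup_{N\to\infty}\frac{|\sum_{n\le N}f(Q(n))|}{\sqrt{N\log\log N}}=1\qquad a.s.$$

(ii) *In the Rademacher model, let $Q$ be an irreducible quadratic or a product of at least two pairwise non-proportional linear factors. Suppose that the $n$ for which $Q(n)$ is squarefree have density $\kappa>0$. Then*

$$\limsup_{N\to\infty}\frac{\sum_{n\le N}f(Q(n))}{\sqrt{2N\log\log N}}=\sqrt\kappa\qquad a.s.$$

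## 3. Proof of Theorem 2.1

We begin with two martingale lemmas. We then prove the law along geometric subsequences, pass to the entire sequence, and finally construct the example for the converse.

### 3.1. Truncation and exponential bounds

*Upper bounds*

**Lemma 3.1.** *Let $M=\xi_1+\dots+\xi_n$ be a sum of real martingale differences with respect to $\{\mathcal F_i\}$, and set*

$$v=EM^2,\qquad \Delta=\operatorname{Var}\Big(\sum_i\xi_i^2\Big)+\sum_iE\xi_i^4.$$

*There is an absolute constant $C$ such that, for $s,t>0$,*

$$P(M>s+t)\le\exp\{-s^2/(2v)\}+C\Delta/t^4.$$

**Proof.** Let $M_i$ be the partial sums, and put

$$U_i=\frac13\sum_{j\le i}\big(\xi_j^2+2E(\xi_j^2\mid\mathcal F_{j-1})\big).$$

Then $EU_n=v$. Since the variables $\xi_j^2-E(\xi_j^2\mid\mathcal F_{j-1})$ are orthogonal, $\operatorname{Var}U_n\ll\Delta$. Let $\tau$ be the first $i$ with $U_i>v$, and $\tau=n+1$ if there is none. Write $M=M'+M''+M'''$, where

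$$M'=M_{\tau-1},\qquad M''=M_n-M_{\tau\wedge n},\qquad M'''=\xi_\tau I\{\tau\le n\}.$$

We have $e^{x-x^2/6}\le1+x+x^2/3$ for all real $x$. Indeed, the logarithm of the right side minus that of the left vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$. Hence $\exp\{\lambda M_i-\lambda^2U_i/2\}$ is a supermartingale, as observed by Delyon [5]. Since $U_{\tau-1}\le v$, the maximal inequality with $\lambda=s/v$ gives

$$P(M'>s)\le\exp\{-s^2/(2v)\}.$$

Next, $\sum_{i>\tau}\xi_i^2\le3(U_n-v)^+$, so Burkholder's inequality [10] gives $E(M'')^4\ll\operatorname{Var}U_n\ll\Delta$. Finally, $E(M''')^4\le\sum_iE\xi_i^4\le\Delta$. Markov's inequality for $M''+M'''$ completes the proof. $\square$

*Lower bounds*

**Lemma 3.2.** *Let $M=(M_1,\ldots,M_m)$ be a finite sum of $\mathbb R^m$-valued martingale differences $\xi_i$. Suppose that the coordinates of $\xi_i$ are bounded in modulus by a predictable variable $\beta_i$, and let $V$ be the sum of the conditional covariance matrices. Let $\Omega$ be the event that all $\beta_i$ and all entries of $V-\mathrm{Id}$ have modulus at most $(\log m)^{-2}$. Then, for $0<\varepsilon<1$ and $m\ge m_0(\varepsilon)$,*

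$$P\Big(\max_kM_k<(1-\varepsilon)^2\sqrt{2\log m}\Big)\le\varepsilon+P(\Omega^c).$$

**Proof.** We stop the martingale and add a Gaussian vector, a device familiar from the martingale central limit theorem.

Let $\mathcal C$ be the compact convex set of symmetric matrices whose entries are within $(\log m)^{-2}$ of those of $\mathrm{Id}$. Call a time $i$ *regular* if $\beta_j\le(\log m)^{-2}$ for all $j\le i$, and the covariance accumulated up to time $i$ is dominated by some member of $\mathcal C$ in the positive semidefinite order. Regularity is predictable, and the regular times form an initial segment.

Let $M^\circ$ and $V^\circ$ be the sums over the regular times. Among the members of $\mathcal C$ that dominate $V^\circ$, let $V^*$ be the one nearest to $V^\circ$ in the Hilbert–Schmidt norm. With an independent standard Gaussian vector $\zeta$, put

$$M^*=M^\circ+(V^*-V^\circ)^{1/2}\zeta.$$

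On $\Omega$ all times are regular and $V^*=V$, so that $M^*=M$.

Let $\theta\in\mathbb R^m$ have at most two non-zero coordinates, each of modulus at most $\sqrt{2\log m}$. Then $E\exp\{\theta\cdot M^*-\Psi\}=1$, where

$$\Psi=\sum_{i\text{ regular}}\log E(e^{\theta\cdot\xi_i}\mid\mathcal F_{i-1})+\tfrac12\theta^T(V^*-V^\circ)\theta.$$

If $EZ=0$ and $|Z|\le b\le1$, then $\log Ee^Z=\frac12(1+O(b))EZ^2$. Here $b\ll(\log m)^{-3/2}$ and $\theta^TV^\circ\theta\ll\log m$. Therefore $\Psi=|\theta|^2/2+O((\log m)^{-1/2})$ surely, and

$$Ee^{\theta\cdot M^*}=(1+o(1))e^{|\theta|^2/2}.\tag{3.1}$$

Now set $\lambda=(1-\varepsilon)\sqrt{2\log m}$ and

$$Z_k=e^{\lambda M_k^*-\lambda^2/2}I\{|M_k^*-\lambda|\le\varepsilon\lambda\}.$$

By (3.1) with the parameters $(1\pm\varepsilon)\lambda$, the indicator lowers the mean by $O(e^{-\varepsilon^2\lambda^2/2})$. Thus $EZ_k=1+o(1)$. Also by (3.1), $EZ_kZ_l\le1+o(1)$ for $k\ne l$. Finally,

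$$Z_k\le m^{(1+2\varepsilon)(1-\varepsilon)^2}=o(m).$$

Hence $m^{-1}\sum_kZ_k\to1$ in $L^2$, at a rate depending only on $\varepsilon$. Whenever $Z_k>0$, we have $M_k^*\ge(1-\varepsilon)\lambda$. $\square$

### 3.2. The martingale and a family of subsequences

Assume (2.3) and (2.4). Increasing $\delta$ if necessary, we may suppose that $\delta(N)\ge(\log N)^{-2}$. For $B>1$ and $N_k=\lfloor B^k\rfloor$, condition (2.4) and monotonicity give

$$\sum_k\frac{\delta(N_k)}{(\log k)^2}<\infty\qquad\text{and}\qquad\delta(N_k)\ll\frac{(\log k)^2}k.\tag{3.2}$$

Let $\Gamma$ be the multiplicative group of positive rationals, taken modulo squares in the Rademacher model. The values $f(p)$ define a random character of $\Gamma$, whose values at distinct elements are orthonormal. Its value at $a_i/a_j$ is $f(a_i)\overline{f(a_j)}$.

Let $w_n\in\mathbb K$ be uniformly bounded weights supported on an interval $I\subset[1,N]$, and write $\|w\|^2=\sum|w_n|^2$. Following Harper [11], we decompose

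$$S(w):=\sum_nw_nf(a_n)=\sum_pD_p(w),\qquad D_p(w)=\sum_{P^+(a_n)=p}w_nf(a_n).$$

Let $\mathcal F_{p-}$ be generated by the values of $f$ at primes less than $p$. The variables $\xi_p=\operatorname{Re}D_p$ are martingale differences, with total variance $v=\sigma^2\|w\|^2$.

To estimate $\Delta$, let $\Pi(I)$ be the number of $(i,j)\in I^2$ with $P^+(a_i)=P^+(a_j)$. By (2.2),

$$\Pi(I)\ll|I|\min\{|I|,N/(\log N)^4\}\le\delta(N)N^{1/2}|I|^{3/2}.$$

Expand $\operatorname{Var}(\sum_p|D_p|^2)$, $\sum_pE|D_p|^4$ and, in the Steinhaus model, $E|\sum_pD_p^2|^2$. A quadruple of indices contributes only if, up to order, it is counted by $\mathcal E(I)$ or consists of two copies of a pair counted by $\Pi(I)$. Since $2\xi_p^2=|D_p|^2+\operatorname{Re}D_p^2$, it follows that

$$\Delta\ll\mathcal E(I)+\Pi(I)\ll\delta(N)N^{1/2}|I|^{3/2}.\tag{3.3}$$

Lemma 3.1 now yields

$$P(\operatorname{Re}S(w)>s+t)\le\exp\Big\{-\frac{s^2}{2\sigma^2\|w\|^2}\Big\}+O\Big(\frac{\delta(N)N^{1/2}|I|^{3/2}}{t^4}\Big).\tag{3.4}$$

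### 3.3. Sufficiency along subsequences: The upper bound

Fix a step function $g:[0,1]\to\mathbb K$ with $\|g\|_2=1$, and write $\langle g,y\rangle=\operatorname{Re}\int_0^1\bar g\,dy$. This functional is continuous in the uniform norm. With $w^{(N)}_n=N\int_{(n-1)/N}^{n/N}\bar g$ for $n\le N$, we have

$$\langle g,Y_N\rangle=\frac{\operatorname{Re}S(w^{(N)})}{\sigma\sqrt{2N\log\log N}},\qquad\|w^{(N)}\|^2\le N,\qquad\|w^{(N)}\|^2\sim N.$$

Apply (3.4) with $s=(1+\varepsilon)\sigma\sqrt{2N_k\log k}$ and $t=\varepsilon\sigma\sqrt{2N_k\log k}$. The resulting bound is

$$k^{-(1+\varepsilon)^2}+O\big(\delta(N_k)/(\log k)^2\big),$$

which is summable by (3.2). Since $\log\log N_k\sim\log k$, we conclude that, for every $B>1$,

$$\limsup_{k\to\infty}\langle g,Y_{N_k}\rangle\le1\qquad\text{a.s.}\tag{3.5}$$

### 3.4. Sufficiency along subsequences: The lower bound

We next show that

$$\limsup_{N\to\infty}\langle g,Y_N\rangle\ge1\qquad\text{a.s.}\tag{3.6}$$

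Our moment assumption is too weak for a union bound over all pairs of scales. We therefore condition on the small primes, as in [12, 15], and let them select the scales.

*Removing negligible terms*

Fix a small $\varepsilon>0$. Let $B$ be a large integer and $\eta>0$ a small number, and consider $K<k\le2K$, where $K\to\infty$. Implied constants may depend on $g$, $\varepsilon$, $B$ and $\eta$. Set $I_k=(N_{k-1},N_k]$ and $G=N_{2K}^\eta$, so that $G\le N_k^{2\eta}$.

Let $u^{(k)}$ be the restriction of $w^{(N_k)}$ to those $n\in I_k$ with $P^+(a_n)>G$. By (2.1), we may fix $B$ and $\eta$ so that, for large $K$,

$$\|w^{(N_k)}-u^{(k)}\|^2\le\varepsilon^2N_k,\qquad\|u^{(k)}\|^2\ge(1-2\varepsilon^2)N_k.$$

By (3.4) and (3.2), with probability $1-o(1)$,

$$\operatorname{Re}S(w^{(N_k)}-u^{(k)})\ge-3\varepsilon\sigma\sqrt{2N_k\log k}\qquad\text{for all }K<k\le2K.\tag{3.7}$$

*The conditional covariances*

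Define

$$\xi_{p,k}=\frac{\operatorname{Re}D_p(u^{(k)})}{\sigma\|u^{(k)}\|},\qquad M_k=\sum_{p>G}\xi_{p,k},\qquad V_{kl}=\sum_{p>G}E(\xi_{p,k}\xi_{p,l}\mid\mathcal F_{p-}).$$

Each $a_n$ with $n\le N_{2K}$ has $O(1)$ prime factors exceeding $G$, counted with multiplicity. Thus $D_p(u^{(k)})=\sum_jf(p)^jb_{p,j,k}$, with $O(1)$ terms and $\mathcal F_{p-}$-measurable coefficients. In the Rademacher model only $j=1$ occurs. We have

$$E(\xi_{p,k}\xi_{p,l}\mid\mathcal F_{p-})=\frac{\operatorname{Re}\sum_jb_{p,j,k}\overline{b_{p,j,l}}}{\|u^{(k)}\|\,\|u^{(l)}\|}.\tag{3.8}$$

In particular, $|\xi_{p,k}|\le\beta_{p,k}:=C\,E(\xi_{p,k}^2\mid\mathcal F_{p-})^{1/2}$ for a suitable constant $C$. Put

$$W_{kk}=(V_{kk}-1)^2+\sum_p\beta_{p,k}^4,\qquad W_{kl}=V_{kl}^2\quad(k\ne l).$$

By (3.3), the orthogonality used in Lemma 3.1 and Jensen's inequality, $EW_{kk}\ll\delta(N_k)$. Hence

$$\sum_kEW_{kk}\ll(\log K)^2.\tag{3.9}$$

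For $\gamma\in\Gamma\setminus\{1\}$, let $r_k(\gamma)$ be the number of $(i,i')\in I_k^2$ with $a_i/a_{i'}=\gamma$. Let $k\ne l$. By (3.8), $N_kN_lEV_{kl}^2$ is at most a constant times the number of solutions in $\Gamma$ of

$$a_i/a_j=a_{i'}/a_{j'},\qquad i,i'\in I_k,\quad j,j'\in I_l,\quad P^+(a_i)=P^+(a_j).$$

The solutions with $i=i'$ have $j=j'$, and are controlled by (2.2). Consequently,

$$EV_{kl}^2\ll K^{-4}+\frac1{N_kN_l}\sum_{\gamma\ne1}r_k(\gamma)r_l(\gamma).$$

Now $r_k\le2I\{r_k>0\}+(r_k-2)^+$. The support of $r_k$ has at most $N_k^2$ elements, and $\sum_\gamma((r_k(\gamma)-2)^+)^2\le\mathcal E(I_k)$. Therefore, in $\ell^2(\Gamma\setminus\{1\})$,

$$\Big\|\sum_k\frac{r_k}{N_k}\Big\|^2\ll\sum_{k,l}\frac{\min(N_k,N_l)^2}{N_kN_l}+\Big(\sum_k\sqrt{\delta(N_k)}\Big)^2\ll K(\log K)^2,$$

by (3.2). This proves that

$$\sum_{k\ne l}EW_{kl}\ll K(\log K)^2.\tag{3.10}$$

*Selecting the scales*

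Let $\mathcal G$ be generated by $\{f(p),\ p\le G\}$. Call $(k,l)$ *bad* if $E(W_{kl}\mid\mathcal G)>K^{-\varepsilon}$. By (3.9) and (3.10), with probability $1-o(1)$ there are at most $K/2$ bad diagonal pairs and at most $K^{1+2\varepsilon}$ other bad pairs. On this event, Turán's theorem provides a $\mathcal G$-measurable set $\mathcal L\subset(K,2K]$ of size $m=\lceil K^{1-3\varepsilon}\rceil$ such that $\mathcal L^2$ contains no bad pair.

We use hypercontractivity [1, 19] in the following form. If $F$ is a polynomial of degree at most $d$ in independent Rademacher variables, or in independent Steinhaus variables and their conjugates, then $\|F\|_q\le(q-1)^{d/2}\|F\|_2$ for $q\ge2$. By Hölder's inequality, this implies $\|F\|_q\ll_{d,q}\|F\|_1$.

Given $\mathcal G$, each $W_{kl}$ is a non-negative polynomial of this kind, of bounded degree. Taking $q=6/\varepsilon$, we obtain

$$P(W_{kl}>K^{-\varepsilon/2}\mid\mathcal G)\ll K^{-3}\qquad\text{for }k,l\in\mathcal L.$$

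We may thus apply Lemma 3.2 to $(M_k)_{k\in\mathcal L}$, conditionally on $\mathcal G$, with $P(\Omega^c\mid\mathcal G)\ll1/K$. Together with (3.7), this shows that, with probability at least $1-\varepsilon-o(1)$,

$$\max_{K<k\le2K}\langle g,Y_{N_k}\rangle\ge(1-\varepsilon)^2\sqrt{(1-3\varepsilon)(1-2\varepsilon^2)}-3\varepsilon-o(1)\ge1-10\varepsilon.$$

By Fatou's lemma, this happens for infinitely many $K$ with probability at least $1-\varepsilon$. Letting $\varepsilon\to0$ proves (3.6).

### 3.5. Sufficiency for the entire sequence

Write $S(I)=\sum_{n\in I}f(a_n)$. Let $N=2^k$, and let $I$ be one of the $2^j$ dyadic subintervals of $(0,N]$ of length $2^{-j}N$. Apply (3.4) to $\pm\operatorname{Re}S(I)$ and $\pm\operatorname{Im}S(I)$, with $s=t=2\cdot2^{-j/16}\sqrt{N\log k}$. This gives

$$P\big(|S(I)|>8\cdot2^{-j/16}\sqrt{N\log k}\big)\ll k^{-2\cdot2^{7j/8}}+2^{-5j/4}\frac{\delta(2^k)}{(\log k)^2}.$$

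The sum over $I$, $j$ and $k\ge2$ converges, by (3.2). Every interval of integers is a disjoint union of dyadic intervals, at most two of each length. Hence, almost surely, for all large $N$,

$$|Y_N(t)-Y_N(t')|\le C|t-t'|^{1/16},\qquad t,t'\in[0,1],\tag{3.11}$$

with an absolute constant $C$. In particular, $\{Y_N\}$ is relatively compact.

For $1<B<2$ and $N_{k-1}<N\le N_k$, (3.11) shows that eventually $\|Y_N-Y_{N_k}\|_\infty\ll(B-1)^{1/16}$. Letting $B\to1$ in (3.5), and recalling (3.6), we find that

$$\limsup_{N\to\infty}\langle g,Y_N\rangle=1\qquad\text{a.s.}\tag{3.12}$$

This holds simultaneously for a countable set of step functions that is dense in the unit sphere of $L^2$.

We finish with a standard convexity argument (compare [7]). By (3.12), every cluster point lies in $\mathcal K$. For each $g$ in the countable set, some cluster point $y$ satisfies $\langle g,y\rangle=1$, which forces $y'=g$. The primitives of these $g$ are uniformly dense in $\mathcal K$, because the unit sphere of $L^2$ is weakly dense in the unit ball. The cluster set is closed, so it equals $\mathcal K$.

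### 3.6. Necessity

Suppose that $\delta$ is non-increasing and slowly varying, and that the series in (2.4) diverges. Set $N_k=2^k$ and

$$z_k=\min\{\delta(N_k)/(\log k)^2,\ 1/k\}.$$

By Cauchy condensation, $\sum z_k=\infty$. Choose $\lambda_k\to\infty$, with $\lambda_k\le\log k$, such that $\sum z_k/\lambda_k^4=\infty$. Call a large $k$ *active* if $z_k/\lambda_k^4\ge k^{-3/2}$. For active $k$, let $L_k\asymp\lambda_k^4/z_k$ be a power of $4$, and set

$$m_k=\lfloor\lambda_k^2N_k\log k/L_k^2\rfloor.$$

Then

$$k\ll L_k\ll k^{3/2},\qquad m_kL_k=o(N_k),\qquad L_k^3m_k^2\ll\delta(N_k)N_k^2,\qquad\sum_{k\text{ active}}\frac1{L_k}=\infty.$$

Let $q_n$ be the $(2n)$th prime. We allot the remaining primes, in increasing order and without repetition, to the active $k$, and form sets $\mathcal D_k$ of $L_k$ integers as follows.

- In the Rademacher model, $\mathcal D_k$ consists of the divisors of a product of $\log L_k/\log2$ allotted primes.
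- In the Steinhaus model, $\mathcal D_k=\{p^i\tilde p^j:0\le i,j<\sqrt{L_k}\}$ for two allotted primes $p,\tilde p$.

The primes allotted to $k$ are $O(k^3)$, so the members of $\mathcal D_k$ are $N_k^{o(1)}$. Moreover,

$$P\Big(\Big|\sum_{e\in\mathcal D_k}f(e)\Big|\ge L_k/2\Big)\gg1/L_k.\tag{3.13}$$

Indeed, it suffices that all the signs are positive or, respectively, that both arguments have modulus at most $1/(2\sqrt{L_k})$.

In each active block $(N_k,2N_k]$, choose $m_k$ disjoint runs of $L_k$ consecutive indices, with starting points spaced $\lfloor N_k/m_k\rfloor$ apart. On the run starting at $n$, let the sequence take the values $q_ne$, $e\in\mathcal D_k$. For all other indices, let $a_n=q_n$. This sequence is admissible, since $a_n\ll n^2$, $P^+(a_n)\gg n$, and only $O((\log N)^{3/2})$ of the first $N$ terms share a largest prime factor.

In a quadruple counted by $\mathcal E(I)$, the primes $q_n$ must match in pairs. The quotients within the two pairs differ from $1$ and involve the same allotted primes. Hence the quadruple comes from two runs, possibly equal, in a single block. Two given runs produce $O(L_k^3)$ quadruples. Writing $J_k=I\cap(N_k,2N_k]$, we obtain, for $I\subset[1,N]$,

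$$\mathcal E(I)\ll\sum_{\substack{k\text{ active}\\N_k\le N}}L_k^3\Big(\frac{m_k|J_k|}{N_k}+1\Big)^2\ll|I|^{3/2}\sum_{N_k\le N}\delta(N_k)N_k^{1/2}+(\log N)^6.$$

By slow variation, this gives (2.3).

For active $k$,

$$S_{2N_k}-S_{N_k}=\Big(\sum_{e\in\mathcal D_k}f(e)\Big)A_k+A_k',$$

where $A_k$ is a sum of $m_k$ variables $f(q_n)$, the variable $A_k'$ is symmetric, and the three sums are independent. By (3.13), the central limit theorem and symmetry, with probability $\gg1/L_k$,

$$|S_{2N_k}-S_{N_k}|\ge L_k\sqrt{m_k}/4\gg\lambda_k\sqrt{N_k\log k}.$$

Different blocks are independent, so the second Borel–Cantelli lemma completes the proof. $\square$

## 4. Proofs of the Corollaries in Section 2

Let $t_1<t_2<\cdots$ enumerate the primes (Corollary 2.1), the integers (Corollary 2.2(i)), or the integers at which $Q$ is squarefree (Corollary 2.2(ii)). Discard finitely many terms, so that $a_n=Q(t_n)$ is increasing and at least $2$. Put $x=t_N$, and note that $N\le x\ll N\log N$.

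### 4.1. Admissibility

Let $R$ be a non-constant irreducible factor of $Q$, and let $\rho(e)$ be its number of roots modulo $e$. By Hensel's lemma, $\rho$ is bounded on prime powers.

If $q$ is prime and $q^j\le\sqrt x$, then $q^j\mid R(t_n)$ for $O(N/q^j)$ indices $n\le N$. For prime $t_n$, this is the Brun–Titchmarsh inequality. If $q^j>\sqrt x$, the number of such indices is $O(\sqrt x)$. Hence, for fixed $\eta<1/4$ and large $N$,

$$\sum_{n\le N}\ \sum_{q\le N^\eta}\ \sum_{j:\,q^j\mid R(t_n)}\log q\ll\eta N\log N.$$

Each $n>\sqrt N$ with $P^+(a_n)\le N^\eta$ contributes $\log|R(t_n)|\gg\log N$. This proves (2.1).

Next, let $y=(\log x)^5$. A prime exceeding $y$ divides $Q(t)$ for $O(x/y)$ values $t\le x$. If $P^+(Q(t))\le y$ and $|R(t)|>\sqrt x$, then $R(t)$ has a divisor $e\in(\sqrt x,y\sqrt x]$ with $P^+(e)\le y$. Since $\rho(e)\ll e^{0.01}$, the number of such $t\le x$ is

$$\ll x\sum_{e>\sqrt x,\ P^+(e)\le y}e^{-0.99}\le x^{0.955}\prod_{q\le y}(1-q^{-0.9})^{-1}=x^{0.955+o(1)}.$$

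Only $O(\sqrt x)$ values of $t$ have $|R(t)|\le\sqrt x$. This proves (2.2).

We also record that, for $I\subset[1,N]$ and every $\varepsilon>0$,

$$\mathcal E(I)\ll_\varepsilon N^\varepsilon|I|^2.\tag{4.1}$$

In the Steinhaus model, this is the divisor bound. In the Rademacher model, it follows from Bonami's inequality [1], which gives $ES(I)^4\le(\sum_{n\in I}3^{\omega(a_n)})^2$.

### 4.2. Proof of Corollary 2.1

Suppose first that $Q$ has at least two distinct roots. By [14], the equation $Q(n_1)Q(n_4)=Q(n_2)Q(n_3)$ has $O(x^{2-2c})$ non-trivial solutions with $t_1\le n_i\le x$, for some $c>0$. Thus $\mathcal E([1,N])\ll N^{2-c}$. Combining this with (4.1),

$$\mathcal E(I)\ll(N^{2-c})^{1/4}(N^{c/6}|I|^2)^{3/4}=N^{-c/8}N^{1/2}|I|^{3/2},\tag{4.2}$$

and Theorem 2.1 applies.

Otherwise, $Q$ is a constant multiple of $(ut+h)^d$, with coprime integers $u>0$ and $h$. If $h=0$, then $\mathcal E(I)=0$, so let $h\ne0$. We shall verify (2.3) with $\delta(N)=1/\log N$, which satisfies (2.4).

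For $|I|\le N^{9/10}$, the claim follows from (4.1). For longer $I$, we use Ingham's theorem [13] that $\pi(y+y^{2/3})-\pi(y)\sim y^{2/3}/\log y$. It shows that $\mathcal A=\{ut_n+h:n\in I\}$ lies in an interval of length $H=C|I|\log N$.

Every non-trivial solution of $n_1n_4=n_2n_3$ in $\mathcal A$ has the form

$$n_1=eb,\quad n_2=eb',\quad n_3=e'b,\quad n_4=e'b',\qquad b\ne b',\quad e\ne e'.$$

By symmetry, we may assume that $b'<b$, $e'<e$ and $b\le e$, so that $b\ll\sqrt x$. Therefore

$$\mathcal E(I)\ll\sum_{b'<b\ll\sqrt x}\nu(b,b')^2,\qquad\nu(b,b')=\#\{e:eb,\ eb'\in\mathcal A\}.$$

Here $e$ lies in an interval of length $H/b\ge x^{1/3}$. Put $r=bb'(b-b')$. Apart from $O(x^{1/10})$ values, $e$ avoids the two distinct classes $h/b$ and $h/b'$ modulo each prime $q\le x^{1/10}$ not dividing $2uhr$. The upper bound sieve ([9], Theorem 2.2) gives

$$\nu(b,b')\ll\frac Hb\prod_{q\le x^{1/10},\ q\nmid2uhr}\Big(1-\frac2q\Big)\ll\frac H{b(\log x)^2}\Big(\frac r{\varphi(r)}\Big)^2.$$

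The function $n/\varphi(n)$ is submultiplicative, and $\sum_{n\le A}(n/\varphi(n))^{12}\ll A$. By Hölder's inequality, $\sum_{b'<b\le A}(r/\varphi(r))^4\ll A^2$. Summing over the $O(\log x)$ dyadic ranges of $b$, we obtain

$$\mathcal E(I)\ll\frac{H^2}{(\log x)^3}\ll\frac{|I|^2}{\log N},$$

which proves the claim. Theorem 2.1 now applies, with $N=\pi(x)+O(1)$. $\square$

### 4.3. Proof of Corollary 2.2

In case (i), the result of [14] again gives (4.2). In case (ii), Chinis and Shala [4] (see also [15], Section 2.4) proved the corresponding power saving: the number of quadruples of distinct $n_i\le x$ with all $Q(n_i)$ squarefree and $Q(n_1)Q(n_2)Q(n_3)Q(n_4)$ a square is $O(x^{2-c})$ for some $c>0$. Hence (4.2) holds here too. Theorem 2.1 applies, and in case (ii) the number of non-zero summands up to $x$ is asymptotic to $\kappa x$. $\square$

## 5. Further examples

*Example 5.1.* The functional law also determines the largest delayed sums of proportional length. For $0<c<1$, the supremum of $\max_{t\le1-c}|y(t+c)-y(t)|$ over $y\in\mathcal K$ is $\sqrt c$. Thus, under the assumptions of the first part of Theorem 2.1,

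$$\limsup_{N\to\infty}\ \max_{0\le n\le(1-c)N}\frac{|S_{n+cN}-S_n|}{\sqrt{2cN\log\log N}}=\sigma\qquad\text{a.s.}$$

*Example 5.2.* Let $f$ be Steinhaus, let $h\ge1$, and let $\Lambda$ be the von Mangoldt function. With $T(x)=\sum_{p\le x}f(p+h)$, partial summation gives

$$\sum_{n\le x}\Lambda(n)f(n+h)=T(x)\log x-\int_2^x\frac{T(t)}t\,dt+O(\sqrt x).$$

By Corollary 2.1, the integral is almost surely $O(\sqrt x)$. It follows that

$$\limsup_{x\to\infty}\frac{|\sum_{n\le x}\Lambda(n)f(n+h)|}{\sqrt{x\log x\log\log x}}=1\qquad\text{a.s.}$$
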